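\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\noproof}{\hfill\qed}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hall}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\qLie}{\mathsf{qLie}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\LACC}{{\rm (LACC)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Kaluzhnin--Krasner embeddings over an arbitrary ring]{Kaluzhnin--Krasner embeddings\\ for algebras over an arbitrary ring}
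\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Kaluzhnin--Krasner theorem} embeds every extension of groups in a wreath product, and it has an analogue for Lie algebras. Wreath products with the same universal property exist in a variety of algebras precisely when that variety is locally algebraically cartesian closed. The known classification of such varieties covers one operation over an infinite field, and depends on a computer calculation.

We classify them, by hand, for non-associative algebras over any commutative ring, and for algebras with finitely many multilinear operations of arity at least two over any field. Over a field, the non-abelian ones are the variety of Lie algebras and, in characteristic two, exactly two others, one of which is missing from the known list. Infinitely many binary operations allow further examples.

We also determine when the embedding theorem holds for all extensions, split or not. Over any field, Lie algebras form the only non-abelian variety with this property.
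\end{abstract}

\maketitle

\section{Introduction}
An extension of groups can always be placed inside a split extension which depends only on its kernel and its quotient. This is the \emph{Kaluzhnin--Krasner embedding theorem}~\cite{KK}:

\begin{theorem}
If $0\to A\to G\to B\to 0$ is an exact sequence of groups, then there is an injective homomorphism from $G$ to $A\wr B=\Set(B,A)\rtimes B$ which commutes with the projections to $B$.\noproof
\end{theorem}

Petrogradsky, Razmyslov and Shishkin~\cite{PRS} proved the same statement for Lie algebras over any field. There the wreath product is $\Hom(\overline B,A)\rtimes B$, where $\overline B$ is the universal enveloping algebra of $B$. Versions also exist for cocommutative Hopf algebras~\cite{BST}, precrossed modules~\cite{CD} and monoids~\cite{DB}.

Deval, García-Martínez and Van der Linden~\cite{DGV} isolated the property shared by the wreath products of groups and of Lie algebras. Write $A\wr B=A^B\rtimes B$, and let $\varepsilon\colon A^B\to A$ be evaluation at $1$. Then:
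\begin{itemize}
\item[(U)] for each split extension $N\rtimes B$, every morphism $N\to A$ equals $\varepsilon\circ\phi$ for a unique $B$-equivariant morphism $\phi\colon N\to A^B$.
\end{itemize}
A semi-abelian category \emph{admits a universal Kaluzhnin--Krasner embedding theorem for split extensions} when a pair $(A^B\rtimes B,\varepsilon)$ satisfying (U) exists for all $A$ and $B$. By~\cite[Theorem~2.6]{DGV}, this is Gray's condition~\cite{Gray} of \emph{local algebraic cartesian closedness} \LACC. We say that the theorem holds \emph{for arbitrary extensions} if, in addition, every extension $0\to A\to G\to B\to 0$ embeds in $A\wr B$ over $B$.

Lie algebras over any commutative ring are \LACC~\cite{GrayLie}. The converse, for algebras with a single operation over an infinite field, is due to García-Martínez and Van der Linden~\cite{GV1,GV2}; it gives the characterisation of Lie algebras in~\cite[Theorem~2.7]{DGV}. The field has to be infinite because identities are split into homogeneous components, and the proof uses a computer to show that a system of $128$ polynomial equations has no solution. As far as we know, the cases of finite fields, of rings, and of several operations have remained open.

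This article treats all three. Identities are not assumed to be homogeneous, and $x^2$ stands for $xx$.

\begin{theorem}\label{Thm Rings}
Let $\K$ be any commutative ring. A variety of non-associative $\K$-algebras admits a universal Kaluzhnin--Krasner embedding theorem for split extensions if and only if, for some $\rho$, $\kappa\in\K$, it is defined by
\begin{equation}\label{Eq Basic}
x(yz)=(xy)z+y(xz),\qquad xy+yx=\rho\,xy=\kappa\,(xy)^2
\end{equation}
together with a possibly empty set of identities of the forms
\begin{equation}\label{Eq Extra}
\alpha x+\beta x^2=0,\qquad \alpha\,xy+\beta\,(xy)^2=0\qquad(\alpha,\beta\in\K).
\end{equation}
\end{theorem}

Next we allow any set of multilinear operations of arities at least two.

\begin{theorem}\label{Thm Operations}
Let $\K$ be a field or, more generally, a semi-local ring or a principal ideal domain. Let $\V$ be a \LACC\ variety of $\K$-algebras with multilinear operations of arities at least two, only finitely many of which are binary. Then all operations of $\V$ are polynomials in a single bilinear operation of $\V$. This identifies $\V$ with one of the varieties of Theorem~\ref{Thm Rings}.
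\end{theorem}

The finiteness hypothesis cannot be removed~(\ref{Sec Infinite}). Over a field the answer becomes very short. Let $\qLie$ be the variety of \emph{quasi-Lie algebras}~\cite{Levine}, defined by $xy=-yx$ and the Jacobi identity, and let $\qLie'$ be its subvariety defined by $(xy)^2=0$. The inclusions $\Lie\subseteq\qLie'\subseteq\qLie$ are strict in characteristic two and are equalities otherwise.

\begin{theorem}\label{Thm Fields}
Over any field, let $\V$ be a non-abelian variety of algebras with multilinear operations of arities at least two, only finitely many of which are binary. Up to the above identification, $\V$ admits a universal Kaluzhnin--Krasner embedding theorem
\begin{enumerate}
\item for split extensions if and only if it is $\Lie$, $\qLie'$ or $\qLie$;
\item for arbitrary extensions if and only if it is $\Lie$.
\end{enumerate}
\end{theorem}

The variety $\qLie'$ is absent from the characteristic two list of~\cite{GV2}, so part~(1) corrects that list even for infinite fields. Part~(2) is extended to all commutative rings in Theorem~\ref{Thm Non-split}.

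The proof has three main steps. In Section~\ref{Sec Central} we use wreath products to show that the multilinear component of an identity, which need not be an identity, is always central. In Section~\ref{Sec Multilinear} we extract from the multilinear components a solution of the pentagon equation; the existence of integrals in finite-dimensional Hopf algebras then replaces the computer calculation. Sections~\ref{Sec Faithful} and~\ref{Sec General} determine the central error terms. The wreath products are constructed in Section~\ref{Sec Wreath}. Throughout we rely on an idea from~\cite{GV1,GV2}: \LACC\ turns certain subalgebras of a free algebra into coproducts, whose summands may be manipulated independently.

\section{Wreath products and central polynomials}\label{Sec Central}

\subsection{The setting}
Let $\K$ be a commutative ring with unit, and $\Omega$ a set of operation symbols of arities at least two. An \emph{algebra} is a $\K$-module with a multilinear operation for each $\omega\in\Omega$. When $\Omega$ consists of one binary symbol we speak of \emph{non-associative algebras}. We write $A^2$ for the span of all values of operations on $A$, and call $A$ \emph{abelian} if $A^2=0$. An element is \emph{central} if every operation vanishes as soon as that element is one of its arguments.

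We fix a variety $\V$, that is, a class of algebras defined by polynomial identities. Its free algebra on a set $S$ is written $F(S)$, or just $F$, and equalities of polynomials are meant in $F$. A polynomial is \emph{central} if all its values in algebras of $\V$ are central. We write $F^n$ for the span of the monomials of degree at least $n$.

The \emph{support} of a monomial is the set of its variables, and $F[S]$ is the span of the monomials with support $S$. Setting variables equal to zero gives commuting idempotent endomorphisms of $F$. Hence $F$ is the direct sum of the $F[S]$, even though it need not be graded by degree.

\emph{Until the end of Section~\ref{Sec General}, we assume that $\V$ is \LACC.}

\subsection{Two consequences of universality}
A \emph{$B$-algebra} is the kernel $N$ of a split extension $N\rtimes B$ in $\V$, and equivariant morphisms are those underlying morphisms of split extensions over $B$. Property (U) says that the functor $N\rtimes B\mapsto N$ has a right adjoint. So this functor preserves coproducts. For disjoint sets of variables $T$ and $S$, let $T\flat S$ be the kernel of the retraction $F(T\cup S)\to F(T)$. We obtain
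\begin{equation}\label{Eq Coproduct}
T\flat S=\coprod_{x\in S}T\flat x\quad\text{in $\V$.}
\end{equation}

Secondly, a morphism $p\colon B'\to B$ makes $A^B$ a $B'$-algebra, so (U) yields a morphism $p^*\colon A^B\to A^{B'}$ with $\varepsilon p^*=\varepsilon$. By uniqueness $(pq)^*=q^*p^*$ and $1^*=1$. If each monomial of $t(\mathbf z,x_1,\dots,x_n)$ contains some $x_i$, then equivariance gives
\begin{equation}\label{Eq Pullback}
\varepsilon\, t(\mathbf b,p^*h_1,\dots,p^*h_n)=\varepsilon\, t(p\mathbf b,h_1,\dots,h_n)
\end{equation}
for all $h_i\in A^B$ and all tuples $\mathbf b$ in $B'$.

Given $T$ and $S$, a \emph{block} is a monomial which contains exactly one of the variables of $S$, possibly several times, and otherwise only variables of $T$. A monomial is \emph{sorted} if it is built from blocks.

\begin{lemma}\label{Lem Sorting}
Each monomial $m$ in $T\flat S$ is a linear combination of sorted monomials which have the same support as $m$, and whose degree in each variable is at least that of $m$.
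\end{lemma}
\begin{proof}
By~\eqref{Eq Coproduct}, the sorted monomials span $T\flat S$. If $m$ is multilinear, it suffices to project onto its support. Any other $m$ arises from a multilinear monomial by identifying variables within $T$ and within $S$, and this preserves sortedness.
\end{proof}

The next result is our substitute for homogeneity.

\begin{proposition}\label{Prop Central}
Let $w(x,\mathbf y)$ be a polynomial whose monomials all have degree at least two in $x$. If $w(x+x',\mathbf y)-w(x,\mathbf y)-w(x',\mathbf y)$ is central, then so is $w$.
\end{proposition}
\begin{proof}
Let $\lambda(t)=\omega(z_1,\dots,t,\dots,z_k)$, where $\omega\in\Omega$, the argument $t$ is in any position, and $z_1,\dots,z_k$ are new variables. We have to show that $\lambda(w)=0$. Put $B=F(z_1,\dots,z_k)$, and let $p_j$ be the endomorphism of $B$ which sets $z_j=0$. For any $A\in\V$, the $e_j=p_j^*$ are commuting idempotent endomorphisms of $A^B$.

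\emph{Step 1. If $t(\mathbf z,x_1,\dots,x_n)$ is a multilinear monomial and two of the elements $h_1,\dots,h_n\in A^B$ are killed by $e_1$, then $\varepsilon\,t(\mathbf z,h_1,\dots,h_n)=0$.}

Say $e_1h_1=e_1h_2=0$. Let $B'=F(z',z_1,\dots,z_k)$. Define $q$, $q'\colon B'\to B$ by fixing $z_2,\dots,z_k$ and sending $(z_1,z')$ to $(z_1,0)$ and to $(0,z_1)$, respectively. Put $g_1=q^*h_1$ and $g_i=q'^*h_i$ for $i\geq2$, and consider the linear function
\[
\tau(b)=\varepsilon\,t(b,z_2,\dots,z_k,g_1,\dots,g_n),\qquad b\in B'.
\]
We evaluate it by applying~\eqref{Eq Pullback} to the morphism $B\to B'$ which sends $z_1$ to $b$ and fixes the other variables. For $b=z_1+z'$, each $g_i$ pulls back to $h_i$, so $\tau(b)=\varepsilon\,t(\mathbf z,h_1,\dots,h_n)$. For $b=z_1$, the element $g_2$ pulls back to $e_1h_2=0$. For $b=z'$, the element $g_1$ pulls back to $e_1h_1=0$. Thus $\tau(z_1+z')=\tau(z_1)+\tau(z')=0$.

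\emph{Step 2. If $h\in A^B$ and $\mathbf a$ is a tuple in $A^B$ fixed by all $e_j$, then $\varepsilon\lambda(w(h,\mathbf a))=0$.}

Write $h=h_0+h_1+\dots+h_k$, where $h_0=\prod_j(1-e_j)h$ and $e_jh_j=h_j$ for $j\geq1$. Since $\lambda$ kills central elements, $\lambda(w(-,\mathbf a))$ is additive, and we may treat the summands separately. The case of $h_0$ follows from Step~1, because $h_0$ occurs at least twice in each monomial. For $j\geq1$, equation~\eqref{Eq Pullback} with $p=p_j$ allows us to replace $z_j$ by $0$ in $\lambda$, which gives zero.

\emph{Step 3.} Let $Y=F(\mathbf y)$, and let $G$ be the pushout of $F(x,\mathbf y)\leftarrow Y\to Y\times B$. Killing $x$ and $\mathbf y$ makes $G$ a split extension $N\rtimes B$. Let $\eta\colon N\to N^B$ be the equivariant morphism with $\varepsilon\eta=1$. As $B$ acts trivially on $Y$, the restrictions of $\eta$ and $e_j\eta$ to $Y$ are both equivariant. They agree after composition with $\varepsilon$, so they are equal. By Step~2,
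\[
\lambda(w(x,\mathbf y))=\varepsilon\lambda(w(\eta x,\eta\mathbf y))=0\quad\text{in $G$.}
\]
On the other hand, $G$ is a coproduct of split extensions over $Y$, so the kernel of $G\to Y$ is the coproduct $(\mathbf y\flat x)+B$. Since $w\in\mathbf y\flat x$, we conclude that $\lambda(w)$ is zero in this coproduct. Its image in $F(x,\mathbf y,\mathbf z)$ is then zero too.
\end{proof}

\begin{corollary}\label{Cor Central}
The multilinear components of the identities of $\V$ are central.
\end{corollary}
\begin{proof}
Split a central polynomial as $W=W_0+W_1+W_{\geq2}$ according to the degree in a variable $x$. Setting $x=0$ shows that $W_0$ is central. So $W_{\geq2}$ is additive in $x$ up to central terms, and is central by Proposition~\ref{Prop Central}. Hence $W_1$ is central. Now repeat this for each variable.
\end{proof}

\section{The multilinear part}\label{Sec Multilinear}

\subsection{An operad}
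For a finite non-empty set $S$, let $P(S)$ be the quotient of $F[S]$ by the span of the non-multilinear monomials with support $S$. A multilinear polynomial vanishes in $P$ if and only if it is the multilinear component of an identity; it is then central by Corollary~\ref{Cor Central}. Substitution makes $P$ an operad. We write $M$ for its module of binary operations, and put $m^{\op}(x,y)=m(y,x)$ for $m\in M$.

\begin{lemma}\label{Lem Elimination}
Let $S=\{x_1,\dots,x_n\}$ and $z\notin S$. The maps
\[
P(S)\otimes M\to P(S\cup\{z\})\colon p\otimes m\mapsto p(x_1,\dots,m(z,x_i),\dots,x_n),\qquad 1\leq i\leq n,
\]
exhibit $P(S\cup\{z\})$ as a direct sum of $n$ copies of $P(S)\otimes M$.
\end{lemma}
\begin{proof}
They are jointly surjective by Lemma~\ref{Lem Sorting} with $T=\{z\}$. We construct the $i$-th projection $\partial_{z,x_i}$.

The quotient of $F(S)$ by the monomials with a repeated variable is the algebra $N=\bigoplus_{\emptyset\neq S'\subseteq S}P(S')$. Write $N=N_0\oplus N_1$, where $N_1$ is the sum of the terms with $x_i\in S'$. Operations with two arguments in $N_1$ vanish. So for each module $V$ we have an algebra $N_0\oplus(N_1\otimes V)$. It belongs to $\V$: if $V$ is free it embeds in a power of $N$, and in general it is a quotient of such an algebra. Take $V=M$.

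For $j\neq i$, map $z\flat x_j$ to $N_0$ by setting $z=0$. Map $z\flat x_i$ to $N_1\otimes M$ by projecting onto $P(\{z,x_i\})=M$ and then sending $m$ to $x_i\otimes m$; this is a morphism, since it kills $(z\flat x_i)^2$ and its image is abelian. By~\eqref{Eq Coproduct} we obtain a morphism $\theta\colon z\flat S\to N_0\oplus(N_1\otimes M)$.

A sorted monomial with support $S\cup\{z\}$ can only have a non-zero image if no $x_j$ is repeated and $z$ occurs just once, in a block with $x_i$. So by Lemma~\ref{Lem Sorting}, $\theta$ kills all non-multilinear monomials with this support. It therefore induces a map $\partial_{z,x_i}\colon P(S\cup\{z\})\to P(S)\otimes M$, which is the identity on the $i$-th copy and zero on the others.
\end{proof}

\subsection{The pentagon equation}
In $P(\{x,y,z\})$, let $P_{xy}$ be the span of the elements $m(n(x,y),z)$, and define $P_{xz}$ and $P_{yz}$ similarly. By Lemma~\ref{Lem Elimination}, each of these is a copy of $M\otimes M$, and any two of them are complementary. Hence there is a unique automorphism $\Phi$ of $M\otimes M$ such that
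\begin{equation}\label{Eq Phi}
m(x,n(y,z))\equiv\sum n'(m'(x,y),z)\pmod{P_{xz}}
\end{equation}
whenever $\Phi(m\otimes n)=\sum m'\otimes n'$.

\begin{lemma}
On $M\otimes M\otimes M$ we have $\Phi_{23}\Phi_{12}=\Phi_{12}\Phi_{13}\Phi_{23}$.
\end{lemma}
\begin{proof}
A tensor $m_1\otimes m_2\otimes m_3$ and a bracketing of $abcd$ determine an element of $P(\{a,b,c,d\})$: place $m_i$ at the node which separates the $i$-th letter from the next. Rule~\eqref{Eq Phi} gives two ways of rewriting:
\begin{gather*}
a(b(cd))\xrightarrow{\Phi_{12}}(ab)(cd)\xrightarrow{\Phi_{23}}((ab)c)d,\\
a(b(cd))\xrightarrow{\Phi_{23}}a((bc)d)\xrightarrow{\Phi_{13}}(a(bc))d\xrightarrow{\Phi_{12}}((ab)c)d.
\end{gather*}
Up to the order of the arguments at each node, the five error terms have the shapes
\[
(a(cd))b,\qquad((ab)d)c,\qquad a((bd)c),\qquad(ad)(bc),\qquad((ac)b)d.
\]
The map $\pi=(\partial_{b,c}\otimes1)\circ\partial_{a,b}$ recovers the tensor from the bracketing $((ab)c)d$, so it suffices to see that it kills the errors. It kills the shape $((ab)d)c$, as well as each shape containing $(ac)$ or $(ad)$. This leaves the first and third errors, for which we use $P_{yz}\subseteq P_{xy}+P_{xz}$ with $x=a$. The first becomes a sum of shapes $((ac)d)b$ and $((ad)c)b$. The third becomes a sum of shapes $((ab)d)c$, $((ad)b)c$ and $(ac)(bd)$.
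\end{proof}

Finite-dimensional solutions of this equation come from Hopf algebras, by work of Baaj--Skandalis~\cite{BS}, Davydov~\cite{Davydov} and Militaru~\cite{Militaru}. We need the following consequence, and recall the argument.

\begin{lemma}\label{Lem Fixed}
Let $V\neq0$ be a finite-dimensional vector space, and let $\Phi$ be an automorphism of $V\otimes V$ with $\Phi_{23}\Phi_{12}=\Phi_{12}\Phi_{13}\Phi_{23}$. Then there is a vector $v\neq0$ such that $\Phi(v\otimes n)=v\otimes n$ for all $n\in V$.
\end{lemma}
\begin{proof}
Write $\Phi=\sum a_i\otimes a_i'$, where $(a_i)$ and $(a_i')$ are bases of subspaces $H$ and $H'$ of $\End(V)$. The equations
\[
\Phi_{12}\Phi_{13}=\Phi_{23}\Phi_{12}\Phi_{23}^{-1},\qquad\Phi_{13}\Phi_{23}=\Phi_{12}^{-1}\Phi_{23}\Phi_{12}
\]
show that $H$ and $H'$ are closed under composition. By the Cayley--Hamilton theorem, $H\otimes H'$ contains $\Phi^{-1}$ and $1$. So $H$ and $H'$ are unital algebras.

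Declaring the two bases to be dual makes $H$ a coalgebra, with $(\Delta\otimes1)\Phi=\Phi_{13}\Phi_{23}$ and $(\epsilon\otimes1)\Phi=1$. The second equation above gives $\Delta(a)=\Phi^{-1}(1\otimes a)\Phi$. Applying $\epsilon\otimes1\otimes1$ to the first shows that $\epsilon$ is multiplicative. Thus $H$ is a bialgebra. Its convolution algebra is $H\otimes H'$, with $\Phi$ corresponding to the identity map, so $\Phi^{-1}$ is an antipode.

A finite-dimensional Hopf algebra has an element $\Lambda\neq0$ with $a\Lambda=\epsilon(a)\Lambda$ for all~$a$~\cite{LS}. Any non-zero $v\in\Lambda V$ will do.
\end{proof}

\begin{proposition}\label{Prop Cyclic}
If $M$ is finitely generated, then $M_\m$ is cyclic for each maximal ideal $\m$ of $\K$. Moreover, each $v\in M$ is anticommutative and satisfies the Jacobi identity in $P$.
\end{proposition}
\begin{proof}
Call $v$ \emph{fixed} if $\Phi(v\otimes n)=v\otimes n$ for all $n$. For such a $v$, rule~\eqref{Eq Phi} gives the component of $v(x,n(y,z))$ in $P_{xy}$. The same rule, applied to $n^{\op}$ with $y$ and $z$ interchanged, gives its component in $P_{xz}$. We find
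\begin{equation}\label{Eq Derivation}
v(x,n(y,z))=n(v(x,y),z)+n(y,v(x,z)).
\end{equation}
Take $n=v$ and symmetrise in $x$ and $y$. The result is $v(v(x,y)+v(y,x),z)=0$, that is,
\begin{equation}\label{Eq Skew}
v\otimes(v+v^{\op})=0.
\end{equation}
The decompositions of Lemma~\ref{Lem Elimination} and the pentagon equation survive extension of scalars in $P$. So the same reasoning applies over $\K/\m$ and over $\K_\m$.

First work over the field $\K/\m$, and suppose that $M/\m M\neq0$. Lemma~\ref{Lem Fixed} provides a fixed $v\neq0$, and $v^{\op}=-v$ by~\eqref{Eq Skew}. For any $n$, symmetrising~\eqref{Eq Derivation} in $x$ and $y$ now gives
\[
v(x,n(y,z))-n(x,v(y,z))=n(y,v(x,z))-v(y,n(x,z)).
\]
The left side lies in $P_{yz}$ and the right side in $P_{xz}$, so both vanish. Thus $v\otimes n=n\otimes v$ for all $n$, and $M/\m M$ has dimension one. By Nakayama's lemma, $M_\m$ is cyclic.

Over $\K_\m$, the map $\Phi$ is then multiplication by a scalar, and the pentagon equation forces $\Phi=1$. Equation~\eqref{Eq Skew} for a generator shows that $v^{\op}=-v$ on $M_\m$. As $\m$ was arbitrary, both statements hold over $\K$, and~\eqref{Eq Derivation} with $n=v$ is the Jacobi identity.
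\end{proof}

\subsection{The multiplication}\label{Sec Multiplication}
Under the hypotheses of Theorems~\ref{Thm Rings} and~\ref{Thm Operations}, the module $M$ is cyclic. In the first case it is spanned by $xy$ and $yx=-xy$. In the second case it is finitely generated and locally cyclic, which suffices over a semi-local ring or a principal ideal domain. This is the only use we make of the condition on $\K$.

From now on we assume that $M$ is cyclic. We fix a bilinear polynomial $xy$ representing a generator and call it the \emph{multiplication}; for non-associative algebras we take the given one. Let $J$ be the annihilator of $M$.

By Lemma~\ref{Lem Elimination} and induction, for $|S|=n\geq2$ the module $P(S)$ is free of rank $(n-1)!$ over $\K/J$, and is spanned by monomials in the multiplication. By Proposition~\ref{Prop Cyclic}, it is a quotient of the multilinear part of the free Lie $\K/J$-algebra on $S$. The latter is free of the same rank. We conclude:

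\begin{corollary}\label{Cor Lie}
In arities at least two, $P$ is the Lie operad over $\K/J$.\noproof
\end{corollary}

\section{The case of a faithful multiplication}\label{Sec Faithful}
In this section we assume that $J=0$, so that $P$ is the Lie operad over $\K$ in all arities. We show that the Lie identities hold in $\V$ itself, except possibly for $x^2=0$.

\subsection{Free Lie algebras}
We use some standard facts about the free Lie algebra $L(S)$, valid over any commutative ring~\cite[Chapter~II, \S\S2--3]{Bourbaki}. It embeds in the free associative algebra; hence the full linearisation of a non-zero multihomogeneous element is non-zero. For $S=\{x_1,x_2,\dots\}$ it has a basis $\Hall$ of monomials, independent of the ring, whose elements of degree at most two are the $x_i$ and the $x_ix_j$ with $i<j$.

For a word $u=z_1\cdots z_k$ in an alphabet $T$, put $u\cdot x=z_1(z_2(\cdots(z_kx)))$; the empty word $1$ gives $1\cdot x=x$. \emph{Lazard's elimination theorem} says that the ideal of $L(T\cup\{x\})$ generated by $x$ is the free Lie algebra on the elements $u\cdot x$.

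For each $\omega\in\Omega$, choose a multilinear polynomial $\ell_\omega$ in the multiplication which equals $\omega$ in $P$. We view Lie algebras as $\Omega$-algebras by means of the $\ell_\omega$. Put
\[
\gamma(x,y,z)=x(yz)-(xy)z-y(xz).
\]
The polynomials $\omega-\ell_\omega$, $\gamma$ and $xy+yx$ are central by Corollary~\ref{Cor Central}, and then so is $x^2$, by Proposition~\ref{Prop Central}. Let $Z\subseteq F^2$ be the span of the values of all these polynomials.

\begin{lemma}
Every Lie algebra belongs to $\V$, and $F(S)/Z=L(S)$.
\end{lemma}
\begin{proof}
Let $W$ be an identity of $\V$. The full linearisation of any multihomogeneous component of $W$ is the multilinear component of an identity, obtained from $W$ by substituting sums of variables. So it vanishes in the Lie operad $P$. It follows that $W$ is zero in the free Lie algebra. We thus have a morphism $F(S)/Z\to L(S)$, which is invertible since $F(S)/Z$ is a Lie algebra generated by $S$.
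\end{proof}

In the next two lemmas, $u$ runs through the words in a set $T$, and $x_u$, $y_u$ are new variables.

\begin{lemma}\label{Lem Decoupling}
The algebra $T\flat x$ is generated by the elements $u\cdot x$. Moreover, suppose that $W\in F(x_u,y_u)$ vanishes when all $x_u$ are set to zero, and also when all $y_u$ are. If $W(u\cdot x,u\cdot y)=0$, then $W=0$.
\end{lemma}
\begin{proof}
Let $G$ be the subalgebra generated by the $u\cdot x$. By Lazard elimination, $T\flat x=G+(Z\cap T\flat x)$, so that $(T\flat x)^2\subseteq G$. It remains to show that each $\zeta\in Z\cap T\flat x$ has zero class $\bar\zeta$ in $V=T\flat x/(T\flat x)^2$.

Consider the Lie algebra $(V\oplus V)\rtimes\K y$, where $V\oplus V$ is abelian and $y(v,v')=(0,v)$. Map $T\flat x$ onto $V\oplus0$, and map $T\flat y$ to $\K y$ by setting the variables of $T$ to zero. By~\eqref{Eq Coproduct} these extend to a morphism on $T\flat\{x,y\}$. It sends $y\zeta=0$ to $(0,\bar\zeta)$, so $\bar\zeta=0$.

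Thus $T\flat x=F(x_u)/R_x$ for an ideal $R_x$, and $R_x\subseteq Z$ by Lazard elimination again. Since $R_x$ and the analogous $R_y$ remain central in $F(x_u,y_u)$, equation~\eqref{Eq Coproduct} gives
\[
T\flat\{x,y\}=F(x_u,y_u)/(R_x+R_y).
\]
So $W$ is the sum of an element of $R_x$ and an element of $R_y$. The vanishing hypotheses force both to be zero.
\end{proof}

Let $E$ be the module of those $\psi\in F(x)^2$ which are additive in $x$. The values of such a $\psi$ do not change when a central element is added to the argument.

\begin{lemma}\label{Lem Additive}
\begin{enumerate}
\item If $d\in Z\subseteq F(T\cup\{x\})$ is additive in $x$, then $d$ is a finite sum $\sum_u\psi_u(u\cdot x)$ with $\psi_u\in E$.
\item If $\psi_u\in E$ and $\sum_u\psi_u(u\cdot x)=0$, then $\psi_u(xy)=0$ for every $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $d\in T\flat x$, so $d=\tilde d(u\cdot x)$ for some $\tilde d\in F(x_u)$, and $\tilde d\in Z$ by Lazard elimination. Lemma~\ref{Lem Decoupling} applies to $\tilde d(x_u+y_u)-\tilde d(x_u)-\tilde d(y_u)$, which is therefore zero. Hence $\tilde d$ is the sum of its restrictions to the individual variables $x_u$, and these lie in $E$.

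(2) Substitute $xy$ for $x$. Modulo $Z$ we have $u\cdot(xy)=\sum(u'\cdot x)(u''\cdot y)$, where the sum is over the splittings of $u$ into two complementary subwords. Lemma~\ref{Lem Decoupling} gives $\sum_u\sum\psi_u(x_{u'}y_{u''})=0$. Now fix $u$, and set all variables except $x_u$ and $y_1$ to zero.
\end{proof}

\begin{proposition}\label{Prop Faithful}
If $J=0$, then:
\begin{enumerate}
\item the identities $\gamma=0$ and $xy+yx=0$ hold in $\V$;
\item every operation is a polynomial in the multiplication;
\item if $\sum\beta_ww^2=0$, where $\beta_w\in\K$ and $w\in\Hall$ has degree at least two, then $\beta_w(xy)^2=0$ for each $w$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write $\gamma(a,b,x)=\sum\psi_u(u\cdot x)$, with $T=\{a,b\}$. Setting $a=0$ or $b=0$ shows that the words missing a letter may be discarded. Additivity in $a$ gives a relation $\sum\psi_u(u^*\cdot x)=0$, where $u^*$ runs through the words obtained from $u$ by changing some but not all of the letters $a$ into $a'$. By Lemma~\ref{Lem Additive}(2), the terms in which $u$ contains $a$ twice are zero. The same holds for $b$. So
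\[
\gamma(a,b,x)=\psi(ab\cdot x)+\psi'(ba\cdot x)\qquad\text{for some $\psi$, $\psi'\in E$.}
\]
Let $D_a$ be left multiplication by $a$, and put $\gamma_{a,b}=\gamma(a,b,-)$, so that $D_{ab}=[D_a,D_b]-\gamma_{a,b}$. As $\gamma$ is central, $D_c\gamma_{a,b}=0$ and $D_{a(bc)}=D_{(ab)c}+D_{b(ac)}$. Expanding the last equation, we obtain
\[
\gamma_{b,c}D_a-\gamma_{a,c}D_b+\gamma_{a,b}D_c-\gamma_{a,bc}+\gamma_{b,ac}+\gamma_{ab,c}=0.
\]
Inside $\psi$ and $\psi'$ we may compute modulo $Z$. So this reads
\[
\psi(abc\cdot x)+\psi'\bigl((acb+bac-bca-cab+cba)\cdot x\bigr)=0.
\]
Lemma~\ref{Lem Additive}(2) gives $\psi(xy)=\psi'(xy)=0$, whence $\gamma=0$.

Now let $s(x,y)=xy+yx$. Since $s$ is central and $D_z$ is a derivation, we have $s(zx,y)+s(x,zy)=0$. By Lemma~\ref{Lem Decoupling}, $s(x_z,y_1)+s(x_1,y_z)=0$. Setting $x_1=0$ gives $s=0$.

(2) By Lemma~\ref{Lem Additive}(1), we may write $(\omega-\ell_\omega)(z_1,\dots,z_k,x)=\sum\psi_u(u\cdot x)$. Setting the $z_j$ to zero shows that $\psi_1=0$. If we put all $z_j=x$, then $u\cdot x$ becomes central for $u\neq1$. Therefore $\omega(x,\dots,x)=\ell_\omega(x,\dots,x)\in\K x^2$. As $x^2$ is central, it follows that $F(x)^2=\K x^2$. So each $\psi_u$ is a multiple of $x^2$, which proves the claim.

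(3) Let $\mathfrak c=\{\beta\in\K\mid\beta(xy)^2=0\}$. Squaring is additive by (1), and ignores central summands. So $\beta\otimes w\mapsto\beta w^2$ defines a map $(\K/\mathfrak c)\otimes_\Z L_\Z^2\to F$, where $L_\Z$ is the free Lie ring. We must show that it is injective.

Its kernel is stable under substituting zero, or sums of variables, for variables; in particular it is stable under projection onto a support. Suppose that it contains a non-zero element, and choose a multihomogeneous component of maximal degree. These operations produce the full linearisation of that component. So the kernel contains a non-zero multilinear element. By Lazard elimination, such an element has the form $\sum\beta_u\otimes(u\cdot x)$. Then $\sum\beta_u(u\cdot x)^2=0$, and Lemma~\ref{Lem Additive}(2) puts all $\beta_u$ in $\mathfrak c$, a contradiction.
\end{proof}

\section{The general case}\label{Sec General}
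We return to the situation of~\ref{Sec Multiplication}, with $J$ arbitrary.

\subsection{Reduction modulo \texorpdfstring{$J$}{J}}
Let $\V_J$ be the subvariety of the algebras killed by $J$. If $A$, $B\in\V_J$, then $JA^B$ is a $B$-subalgebra of $A^B$ on which $\varepsilon$ vanishes, so it is zero by the uniqueness in (U). Thus $\V_J$ is a \LACC\ variety of $\K/J$-algebras. Its free algebras are the $F/JF$, and its module of binary operations is still $M$. So Section~\ref{Sec Faithful} applies to it. Little is lost in this reduction:

\begin{lemma}\label{Lem J}
We have $JF^3=0$ and $JF[\{x,y\}]=J\,xy$.
\end{lemma}
\begin{proof}
For $\alpha\in J$ and $\omega\in\Omega$, the polynomial $\alpha\omega$ vanishes in $P$, so it is central. Hence $\alpha$ kills each monomial in which one operation is nested inside another. If $n\geq3$, then $\omega(x_1,\dots,x_n)$ is a linear combination of such monomials, by Lemma~\ref{Lem Sorting} with $T=\{x_1\}$. This proves that $JF^3=0$. The second statement follows because $F[\{x,y\}]\subseteq\K\,xy+F^3$.
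\end{proof}

The statements (1) and (2) of Proposition~\ref{Prop Faithful} hold modulo $JF$. Project them onto their full supports and apply Lemma~\ref{Lem J}. We find that $\gamma=0$, that $xy+yx=\rho\,xy$ for some $\rho\in J$, and that every operation is a polynomial in the multiplication.

Forgetting the other operations therefore identifies $\V$ with the variety of non-associative algebras defined by the identities which its multiplication satisfies. \emph{This reduces Theorem~\ref{Thm Operations} to Theorem~\ref{Thm Rings}}, and from here on the multiplication is the only operation.

\subsection{A normal form}\label{Sec Normal Form}
The identities $\gamma=0$ and $xy+yx=\rho\,xy$ imply that squares are central: $x^2y=-\gamma(x,x,y)=0$ and $yx^2=(\rho-1)x^2y=0$. Let $\V_0\supseteq\V$ be defined by these two identities together with $\rho\,(xy)z=0$. In $\V_0$, each polynomial can be written as
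\begin{equation}\label{Eq Normal Form}
\sum_{w\in\Hall}(\alpha_ww+\beta_ww^2).
\end{equation}
Indeed, modulo the span of the squares we have a Lie algebra, which is spanned by $\Hall$. Furthermore, the square of $\sum\lambda_ww$ is $\sum\lambda_w^2w^2$ plus multiples of terms $\rho\,ww'$, and these vanish unless $w$ and $w'$ are variables. Since $\V_0$ is defined by multilinear identities, the rewriting can be done degree by degree.

Suppose that an expression~\eqref{Eq Normal Form} involves only basis elements $w$ of degree at least two, and that it lies in $JF$. Passing to the free Lie $\K/J$-algebra, we see that $\alpha_w\in J$. Then Proposition~\ref{Prop Faithful}(3) for $\V_J$ and Lemma~\ref{Lem J} show that $\V$ satisfies identities
\begin{equation}\label{Eq Squares}
\beta_w(xy)^2=\rho_w\,xy\qquad\text{with $\rho_w\in J$.}
\end{equation}
By~\eqref{Eq Squares} and $JF^3=0$, all terms with $\deg w\geq3$ vanish.

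\begin{proposition}\label{Prop Necessity}
A \LACC\ variety of non-associative $\K$-algebras is defined by~\eqref{Eq Basic}, for suitable $\rho$ and $\kappa$, together with identities of the forms~\eqref{Eq Extra}.
\end{proposition}
\begin{proof}
Let $\alpha\in J$. As $\alpha\,x_1x_2$ vanishes in $P$, it equals a polynomial in $x_1$, $x_2$ with support $\{x_1,x_2\}$ whose monomials have degree at least three. Put that polynomial in normal form. By~\ref{Sec Normal Form}, only the term $\beta_ww^2$ with $w=x_1x_2$ survives. So for each $\alpha\in J$ there is an identity
\begin{equation}\label{Eq J Squares}
\alpha\,xy=\beta\,(xy)^2.
\end{equation}
The case $\alpha=\rho$ completes the proof of~\eqref{Eq Basic}.

Let $\V'\supseteq\V$ be defined by~\eqref{Eq Basic} and all identities of the forms~\eqref{Eq Extra} which hold in $\V$. By~\eqref{Eq J Squares}, the ideal $J$ kills all products of three elements in $\V'$, so $\V'\subseteq\V_0$. Take any identity of $\V$, written in normal form. Its part with support $\{x_i\}$ is an identity of $\V$ of the first form in~\eqref{Eq Extra}, and may be subtracted. Then~\ref{Sec Normal Form} applies. The identities~\eqref{Eq Squares} hold in $\V'$, so the terms with $\deg w\geq3$ vanish in $\V'$. The remaining terms have distinct supports $\{x_i,x_j\}$. Each is therefore an identity of $\V$ of the second form in~\eqref{Eq Extra}. Hence $\V'=\V$.
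\end{proof}

\section{Construction of the wreath product}\label{Sec Wreath}
Now let $\V$ be defined by~\eqref{Eq Basic} and some identities~\eqref{Eq Extra}. We adapt the construction for Lie algebras of~\cite{PRS,GrayLie}. The new point is that only some of the functions $\overline B\to A$ are allowed.

\subsection{Admissible pairs}
Call $(\alpha,\beta)$ \emph{admissible} if $\alpha\,xy+\beta(xy)^2=0$ holds in $\V$. Let $I$ be the ideal of the first components of admissible pairs; it contains $\rho$. Squares are central, as in~\ref{Sec Normal Form}, so $I$ kills all products of three elements. For $A\in\V$, put
\[
A_1=\{z\in A\mid\text{$\alpha z+\beta z^2=0$ for all admissible $(\alpha,\beta)$}\}.
\]
If $z\in A_1$, then $Iz$ is central, so $z$ anticommutes with every element. Hence squaring is additive on $A_1$. Also, $(\lambda\alpha,\lambda^2\beta)$ is admissible whenever $(\alpha,\beta)$ is. So $A_1$ is a submodule, and it contains $A^2$.

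\subsection{The algebra \texorpdfstring{$A\wr B$}{A wr B}}
For $B\in\V$, let $\overline B$ be the universal enveloping algebra of the Lie algebra obtained from $B$ by killing the squares. It is a cocommutative Hopf algebra, with augmentation ideal $\overline B_+$. On $\Hom_\K(\overline B,A)$ we define
\[
(hk)(u)=\sum h(u_{(1)})k(u_{(2)}),\qquad(bh)(u)=h(ub)\quad(b\in B).
\]
This algebra satisfies the multilinear identities of $A$, and it is a $\overline B$-module on which $B$ acts by derivations. Consider its submodules
\begin{align*}
A^B&=\{h\mid h(\overline B_+)\subseteq A_1,\ Ih(\overline B_+^{\,2})=0\},\\
H_1&=\{h\mid h(\overline B)\subseteq A_1,\ Ih(\overline B_+)=0\}\subseteq A^B.
\end{align*}
Let $h$, $k\in A^B$. Then $bh\in H_1$. Also $hk\in H_1$, because for $u\in\overline B_+$ each term of $(hk)(u)$ may be taken to have a factor in $A_1$. Moreover $b(h^2)=\rho\,(bh)h=0$, so
\begin{equation}\label{Eq h Squared}
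h^2(\overline B_+)=0\qquad\text{and}\qquad h^2(1)=h(1)^2.
\end{equation}
We let $A\wr B$ be the module $A^B\oplus B$, with these products, the product of $B$, and $hb=(\rho-1)\,bh$. We put $\varepsilon(h)=h(1)$.

\begin{proposition}\label{Prop Wreath}
The algebra $G=A\wr B$ belongs to $\V$ and satisfies {\rm(U)}.
\end{proposition}
\begin{proof}
The identity $xy+yx=\rho\,xy$ is clear except for $(x,y)=(h,b)$, where it says that $(\rho^2-2\rho)\,bh=0$. This holds since $bh$ has values in $A_1$ and $(\rho^2-2\rho,0)$ is admissible: in $\V$ we have $xy=(\rho-1)^2xy$.

Every product in $G$ has the form $g+d$ with $g\in H_1$ and $d\in B^2$. Let $\alpha\in I$. The function $\alpha g$ vanishes on $\overline B_+$ and has a central value at $1$, while $\alpha d$ is a multiple of a square in $B$. So both are central in $G$, and $I$ kills all products of three elements of $G$. In particular, permuting the arguments of $\gamma$ changes it at most by a sign. It thus suffices to check $\gamma=0$ on triples $(h,k,l)$, $(b,h,k)$, $(b,b',h)$ and $(b,b',b'')$, where we know it already.

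For a product $g+d$ as above, $(g+d)^2=g^2+d^2$ because $\rho d$ is central. If $(\alpha,\beta)$ is admissible, then $\alpha d+\beta d^2=0$, and $\alpha g+\beta g^2=0$ by~\eqref{Eq h Squared}. So $G$ satisfies the identities given by all admissible pairs, including $\rho\,xy=\kappa(xy)^2$.

Suppose that $\alpha x+\beta x^2=0$ holds in $\V$. Multiplying by $y$ and polarising show that $(\alpha,0)$ and $(\beta\rho,0)$ are admissible. In $G$ we have
\[
\alpha(h+b)+\beta(h+b)^2=(\alpha h+\beta h^2)+(\alpha b+\beta b^2)+\beta\rho\,bh.
\]
All three terms vanish, by~\eqref{Eq h Squared} and because $h(\overline B_+)\subseteq A_1$. Hence $G\in\V$.

Finally, let $N\rtimes B$ be a split extension in $\V$ and $\chi\colon N\to A$ a morphism. Left multiplication makes $N$ a $\overline B$-module on which $B$ acts by derivations. An equivariant $\phi$ with $\varepsilon\phi=\chi$ is necessarily given by $\phi(n)(u)=\chi(un)$. This formula does land in $A^B$: the element $un$ is a sum of products if $u\in\overline B_+$, and a sum of products of three elements if $u\in\overline B_+^{\,2}$. The map $\phi$ is multiplicative because $u(nn')=\sum(u_{(1)}n)(u_{(2)}n')$. It commutes with the left action of $B$, and hence with the right action.
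\end{proof}

Propositions~\ref{Prop Necessity} and~\ref{Prop Wreath} prove Theorem~\ref{Thm Rings}, and with it Theorem~\ref{Thm Operations}.

\section{Consequences and examples}

\subsection{The case of a field}
Let $\K$ be a field. If an identity~\eqref{Eq Extra} has $\alpha\neq0$, then it makes all elements, or all products, central. In the latter case $(xy)^2=0$, so that $xy=0$. In both cases the variety is abelian. A non-abelian variety in Theorem~\ref{Thm Rings} therefore has $\rho=0$, and is obtained from $\qLie$ by imposing $x^2=0$, or $(xy)^2=0$, or nothing. This proves Theorem~\ref{Thm Fields}(1).

The three varieties are distinct in characteristic two. Take the commutative algebra with basis $b$, $h$, $a$, $h'$, $a'$ whose non-zero products are
\[
bh=a,\qquad bh'=a',\qquad ha=h',\qquad aa=a'.
\]
The Jacobi identity holds on triples of basis elements with a repetition, because $a'$ is central. The only other triple with non-zero terms is $(b,h,a)$, which gives $a'+a'=0$. As $(bh)^2\neq0$, this algebra lies in $\qLie$ but not in $\qLie'$. Its subalgebra spanned by $a$ and $a'$ lies in $\qLie'$ but not in $\Lie$. Note that the three varieties have the same multilinear identities.

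\subsection{Other rings}
The identities~\eqref{Eq Basic} imply $2x^2=\kappa(x^2)^2=0$. So if $2$ is invertible in $\K$, the \LACC\ varieties are exactly those which consist of all Lie algebras $A$ with $\mathfrak aA=0$ and $\mathfrak bA^2=0$, for fixed ideals $\mathfrak a$ and $\mathfrak b$.

Over $\Z$, even anticommutativity may fail. With $\rho=2$ and $\kappa=1$, the identities~\eqref{Eq Basic} define a \LACC\ variety of commutative non-associative rings. It contains the free $\Z/4$-module on $b$, $h$, $a$ with the commutative multiplication whose non-zero products are $bh=a$, $ha=2h$ and $aa=2a$. Here $bh+hb\neq0$.

\subsection{Infinitely many operations}\label{Sec Infinite}
Over any field, consider algebras with a bilinear operation $[x,y]_t$ for each rational number $0<t<1$, subject to $[x,y]_t=-[y,x]_{1-t}$ and
\[
[x,[y,z]_{s/(s+t)}]_r+[y,[z,x]_{t/(t+r)}]_s+[z,[x,y]_{r/(r+s)}]_t=0
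\]
whenever $r$, $s$, $t>0$ and $r+s+t=1$. The module $M$ is infinite-dimensional, so the operations are not polynomials in one multiplication. Yet this variety is \LACC.

To see this, let $\mathcal C$ be the category of $\Q_{\geq0}$-graded vector spaces $V$ with an action of the multiplicative group $\Q_{>0}$ such that $t\cdot V_s=V_{ts}$. With the graded tensor product and the diagonal action, $\mathcal C$ is additive, cocomplete and symmetric monoidal. It is closed, by the adjoint functor theorem. García-Martínez and Gray~\cite{GG} proved that in any such category, the objects with an anticommutative bracket satisfying the Jacobi identity form a \LACC\ category. Those with $V_0=0$ then form a \LACC\ category as well: the part of $A^B$ in positive degrees satisfies (U) there. Such an object is determined by the vector space $V_1$ and the operations $[x,y]_t=[t\cdot x,(1-t)\cdot y]$ on it, and its axioms are exactly the identities above.

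\section{Arbitrary extensions}
The explicit form of $A\wr B$ also tells us when every extension embeds in it. Together with Theorem~\ref{Thm Operations}, the next result proves Theorem~\ref{Thm Fields}(2).

\begin{theorem}\label{Thm Non-split}
Let $\K$ be any commutative ring. A variety $\V$ of non-associative $\K$-algebras admits a universal Kaluzhnin--Krasner embedding theorem for arbitrary extensions if and only if $\K$ has a quotient $\K_1\times\dots\times\K_n$, with $n\geq0$ and each $\K_i$ a field, such that $\V=\V_1\times\dots\times\V_n$, where $\V_i$ is either the variety of Lie $\K_i$-algebras or that of abelian $\K_i$-algebras.
\end{theorem}
\begin{proof}
For sufficiency we may treat the factors separately. Extensions of vector spaces split, and the case of Lie algebras is the theorem of~\cite{PRS} recalled in the Introduction; see also~\cite[Section~4]{DGV}.

Conversely, suppose that every extension embeds. Then $\V$ is as in Theorem~\ref{Thm Rings}, and its wreath products are those of Section~\ref{Sec Wreath}. The algebra $F(x)$ is an extension with abelian kernel $A=\K x^2$ and abelian quotient $B$. In $A\wr B$ we have $(h+b)^2=\rho\,bh$. This is zero, because $\rho z=\kappa z^2=0$ for $z\in A_1$. So $x^2=0$ holds in $\V$. Thus $\V$ consists of the Lie algebras $A$ with $\mathfrak aA=0$ and $\mathfrak bA^2=0$, for some ideals $\mathfrak a$ and $\mathfrak b$. We may assume that $\mathfrak a=0$, so that all $\K$-modules are abelian algebras in $\V$. It remains to show that $\K$ is a finite product of fields.

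Let $A$ be a semisimple module, $G$ its injective hull, and $f\colon G\to B=G/A$ the quotient map. Take an embedding $G\to A\wr B\colon g\mapsto h_g+f(g)$. For $a\in A$, the equation $ga=0$ gives $f(g)h_a=0$ for all $g$, so that $h_a$ vanishes on $\overline B_+$. The linear map $G\to A\colon g\mapsto h_g(1)$ is therefore injective on $A$. Since $A$ is essential in $G$, it is injective. So $G$ is semisimple, and $G=A$. We have shown that all semisimple modules are injective.

The rest is a standard argument. As simple modules are injective, each non-zero element of a module survives in some simple quotient. Applied to $\K/(t^2)$, this shows that $t\in(t^2)$ for all $t\in\K$. Suppose that there is a strictly increasing chain of ideals $I_1\subset I_2\subset\cdots$. Choose linear maps from $\K/I_j$ to simple modules $S_j$ which are non-zero on $I_{j+1}$. They define a map $\bigcup I_j\to\bigoplus S_j$ whose image lies in no finite sum. It cannot extend to $\K$, a contradiction. So $\K$ is noetherian and von Neumann regular, that is, a finite product of fields.
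\end{proof}

\end{document}
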